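\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\rg}{\operatorname{rg}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\gch}{\operatorname{GCH}}
\newcommand{\ma}{\operatorname{MA}}
\newcommand{\zfc}{\operatorname{ZFC}}
\newcommand{\oca}{\operatorname{OCA}}

\title{Which Fra\"iss\'e classes have uncountable models whose injections are somewhere isomorphisms?}
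\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kostana proved it consistent that there is an uncountable separable rational metric space in which every uncountable 1-1 function is an isometry on an uncountable set. We show that, consistently with Martin's Axiom and an arbitrarily large continuum, there are such spaces of every uncountable size up to $2^\omega$, in which every 1-1 function of size less than $2^\omega$ is covered by countably many isometries of the whole space. The bound is optimal. We also determine exactly which classes of finite relational structures, of any arities, consistently have a hereditarily separably saturated model with Kostana's property. They are the strong amalgamation classes with a single one-element structure. For finite languages, all these classes admit the covering by automorphisms as well. For infinite languages we give a counterexample to this in $\zfc$.
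\end{abstract}

\section{Introduction}
\subsection{History and Motivation}

Baumgartner \cite{baum} showed that all $\omega_1$-dense sets of reals can be isomorphic. Avraham and Shelah \cite{as} proved that this does not follow from $\ma+\lnot\ch$. To do so, they produced an uncountable set of reals on which every uncountable 1-1 function is increasing on an uncountable set. We name the corresponding property of structures after them.

\begin{defin}
An uncountable relational structure $X$ has the \emph{Avraham--Shelah property} (AS) if every uncountable 1-1 function $f\subseteq X\times X$ has an uncountable restriction that is a partial isomorphism. It has the \emph{$\lambda$-covering property} if every 1-1 function $f\subseteq X\times X$ of size less than $\lambda$ is contained in the union of countably many automorphisms of $X$.
\end{defin}

For $\lambda\ge\omega_2$, the second property implies the first. Kostana brought the method of \cite{as} and \cite{ars} to Fra\"iss\'e theory, with the following main result.

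\begin{thm*}[Kostana, \cite{kostana}]
The theory $\zfc+\ma+2^\omega=\omega_2$ is consistent with the existence of a separable rational metric space of size $\omega_1$ with the AS.
\end{thm*}

He showed that $\ch$ excludes such spaces. He also extended the construction to classes in binary languages that satisfy a special amalgamation condition, the Rectangular Splitting Property (RSP), and remarked that the restriction to binary languages seems hard to remove \cite[Section 3.2]{kostana}. The AS has trivial instances, such as sets without structure. The models of \cite{kostana} are nontrivial because they are \emph{hereditarily separably saturated} (HSS), which for metric spaces is a strong form of separability. We are not aware of any later strengthening of these results.

We strengthen the conclusion, cover all possible cardinalities, and remove both the RSP and the restriction on arities. Below, a \emph{class} is a hereditary class of finite relational structures with countably many isomorphism types. It is \emph{transitive} if it has just one one-element structure up to isomorphism, and SAP stands for the Strong Amalgamation Property. Full definitions are in Section \ref{prelim}.

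\begin{main}
Assume $\gch$, and let $\lambda\ge\omega_2$ be regular. There is a c.c.c. extension satisfying $\ma+2^\omega=\lambda$, in which the following hold for every uncountable cardinal $\kappa\le\lambda$.
\begin{enumerate}
\item[(A)] There is a homogeneous, separable, HSS rational metric space $X$ of size $\kappa$, such that every 1-1 function $f\subseteq X\times X$ of size less than $\lambda$ is covered by countably many isometries of $X$ onto itself.
\item[(B)] A class has an HSS model of size $\kappa$ with the AS if and only if it is transitive and has the SAP.
\item[(C)] Every transitive class with the SAP that has finitely many isomorphism types of each size has an HSS model of size $\kappa$ with the $\lambda$-covering property. This applies in particular to all finite relational languages.
\end{enumerate}
The models can be chosen to keep these properties in every further c.c.c. extension.
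\end{main}

Each part is sharp. A separable metric space has size at most $2^\omega$, and (A) cannot be extended to functions of size $2^\omega$ (Proposition \ref{sz}). The conditions in (B) are necessary in $\zfc$ (Proposition \ref{necessary}). The finiteness assumption in (C) cannot be dropped (Theorem \ref{counter}). We also show that Kostana's conclusion is independent of $\ma+2^\omega=\omega_2$, and consistent with $2^\omega<2^{\omega_1}$.

\subsection{Methods and Related Work}

In \cite{as} and \cite{kostana} one first adds the structure, and then preserves a combinatorial property of it along an iteration that deals with one function at a time. We instead add the structure together with enough isomorphisms to handle the functions of the \emph{ground model}. This turns out to handle all functions in all c.c.c. extensions, so no preservation theorem is needed.

Forcing with finite members of a Fra\"iss\'e class comes from \cite{golshani} and \cite{cohen-like}, and the metric amalgam in Proposition \ref{metric} is taken from \cite{kostana}. Decompositions of real functions into countably many monotone pieces are studied in \cite{ars}. Kubi\'s and Vejnar \cite{kv} add a set together with countably many Lipschitz functions covering its square, and Switzer \cite{switzer} studies related axioms for Lipschitz maps. Duplicating points one at a time by the SAP is a device used in \cite{afp}. The ultrafilter limits in Theorem \ref{expansion} are a form of Morley products, and that theorem is in the spirit of Ramsey expansions \cite{hrushovski}. Lemma \ref{merging} adapts the disjoint refinement technique, and uses a theorem of Balcar and Simon \cite{bs}.

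\section{Preliminaries}\label{prelim}

For forcing we follow \cite{kunen}. A \emph{class} $\K$ consists of finite structures in a countable language of relation symbols of positive arities. We require that $\K$ is closed under isomorphisms and substructures, has countably many isomorphism types, and has a nonempty member. The empty structure is allowed. A \emph{model} of $\K$ is a structure whose finite substructures all belong to $\K$. It is \emph{homogeneous} if its finite partial automorphisms extend to automorphisms.

The class $\K$ has the \emph{SAP} if, whenever $B,C\in\K$ induce the same structure on $B\cap C$, some member of $\K$ with the universe $B\cup C$ has both as substructures. Finite rational metric spaces, with one binary symbol for each positive distance, form a transitive class with the SAP.

\begin{defin}[\cite{kostana}]
Let $X$ be a model of $\K$. A set $D\subseteq X$ is \emph{saturating} if every one-point extension in $\K$ of a finite $E\subseteq X$ is isomorphic over $E$ to $E\cup\{d\}$, for some $d\in D$. The model $X$ is \emph{HSS} if for every countable $A\subseteq X$, the model $X\setminus A$ has a countable saturating subset.
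\end{defin}

We call a model with the universe $\kappa$ \emph{evenly saturated} if each interval $[\omega\cdot\alpha,\omega\cdot\alpha+\omega)\subseteq\kappa$ is saturating. This is upward absolute. It implies that the restriction to any uncountable cardinal $\kappa'\le\kappa$ is HSS. In a rational metric space, every saturating set is dense.

\begin{prop}\label{necessary}
If $\K$ has an uncountable HSS model with the AS, then $\K$ is transitive and has the SAP.
\end{prop}

\begin{proof}
Let $X$ be such a model, and let $B,C\in\K$ agree on $B\cap C$. Adding one point at a time, we embed $B$ into $X$, and then embed $C$ into $X\setminus(B\setminus C)$ over $B\cap C$. This gives the SAP. Every one-element structure in $\K$ occurs in $X$ uncountably often. If there were two, a 1-1 function from points of the first kind to points of the second kind would violate the AS.
\end{proof}

The following observation lets us work with functions of the ground model only.

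\begin{lem}\label{ccc}
Let $W$ be a c.c.c. extension of $V$, let $\theta$ be an ordinal, and let $f\subseteq\theta\times\theta$ be a 1-1 function in $W$.
\begin{enumerate}
\item $f$ is contained in an equivalence relation on $\theta$ that belongs to $V$ and has countable classes.
\item Suppose that, in $V$, every uncountable 1-1 function contained in $\theta\times\theta$ has uncountable intersection with some member of a family $\mathcal T$. If $f$ is uncountable, then so is its intersection with some member of $\mathcal T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ force that $\dot f$ is a 1-1 function. By the c.c.c., the relation $\{(x,y)\mid \exists q\le p\;\; q\Vdash\dot f(x)=y\}$ has countable horizontal and vertical sections. The equivalence relation that it generates proves (1).

If $p$ also forces that $\dot f$ is uncountable, choose recursively $p_\xi\le p$ and $(x_\xi,y_\xi)$, for $\xi<\omega_1$, so that $p_\xi\Vdash\dot f(x_\xi)=y_\xi$ and the pairs form an uncountable 1-1 function. Some $t\in\mathcal T$ contains $(x_\xi,y_\xi)$ for all $\xi$ in an uncountable set $I$. By the c.c.c., some $q\le p$ forces that $p_\xi$ is in the generic filter for uncountably many $\xi\in I$. Then $q$ forces that $\dot f\cap t$ is uncountable.
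\end{proof}

Our chain condition arguments amalgamate two copies of a structure. Given $R\subseteq A\in\K$, put $a'=a$ for $a\in R$, and let $a'$ be a new point for each $a\in A\setminus R$. We write $P'=\{a'\mid a\in P\}$.

\begin{defin}
A \emph{double of $A$ over $R$} is a member of $\K$ with the universe $A\cup A'$, into which both $a\mapsto a$ and $a\mapsto a'$ embed $A$. If also $S\subseteq B\in\K$, a partial isomorphism $g$ from $A$ to $B$ \emph{respects} $(R,S)$ if $x\in R\iff g(x)\in S$ for all $x\in\dom g$. In this case we put $g'=\{(x',g(x)')\mid x\in\dom g\}$.
\end{defin}

Note that $g\cup g'$ is then a 1-1 function from a subset of $A\cup A'$ to $B\cup B'$.

\section{Covering by Automorphisms}

\subsection{Metric Spaces and Equivariant Splitting}

\begin{defin}
A double of $A$ over $R$ is \emph{equivariant} if $g\cup g'$ is a partial automorphism of it, for every partial automorphism $g$ of $A$ that respects $(R,R)$. A class has the \emph{Equivariant Splitting Property} (ESP) if all pairs $R\subseteq A\in\K$ have equivariant doubles.
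\end{defin}

\begin{prop}\label{metric}
The class of finite rational metric spaces has the ESP.
\end{prop}

\begin{proof}
Let $s>0$ be a rational not exceeding any nonzero distance in $A$. Put $d(a,a')=s$ for $a\notin R$. For $a\ne b$, give all pairs in $\{a,a'\}\times\{b,b'\}$ the distance $d(a,b)$. Every triangle is either isometric to a triangle in $A$, or has sides $s,t,t$ with $s\le t$. So $d$ is a metric, and equivariance is immediate from the definition.
\end{proof}

For the same reason, every binary class with the RSP of \cite{kostana} has the ESP.

\begin{thm}\label{cover}
Let $\K$ be a transitive class with the SAP and the ESP. Let $\kappa$ be an uncountable cardinal, and $\mathcal E$ a family of equivalence relations on $\kappa$ whose classes are countably infinite. There is a c.c.c. forcing of size $\kappa+|\mathcal E|$ that adds an evenly saturated model $X$ of $\K$ on $\kappa$, and automorphisms $h_{e,i}\subseteq e$ of $X$, for $e\in\mathcal E$ and $i<\omega$, such that every finite partial automorphism contained in $e$ extends to some $h_{e,i}$. In particular $e=\bigcup_{i<\omega}h_{e,i}$.
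\end{thm}

\begin{proof}
A condition consists of a structure $A\in\K$ on a finite subset of $\kappa$, and partial automorphisms $g_{e,i}\subseteq e$ of $A$, all but finitely many of them empty. Conditions are ordered by extension.

Enlarging $A$ within $\K$ gives a stronger condition. By the SAP we can therefore add any point to $A$, and realize any one-point extension of a subset of $A$ by a new point from a prescribed infinite set. So the generic model is evenly saturated. To add $x\in A\setminus\dom g_{e,i}$ to the domain of $g_{e,i}$, choose $y\notin A$ in the $e$-class of $x$. Give $\rg g_{e,i}\cup\{y\}$ the structure that makes $g_{e,i}\cup\{(x,y)\}$ an isomorphism, and amalgamate it with $A$. The range is handled symmetrically. Thus the generic unions $h_{e,i}$ are automorphisms. Any partial automorphism of $A$ contained in $e$ can be placed at an unused index $(e,i)$. By transitivity, this includes every $\{(x,y)\}$ with $(x,y)\in e\cap A^2$.

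For the c.c.c., consider conditions $(A^\xi,(g^\xi_{e,i}))$, $\xi<\omega_1$. Let $U^\xi$ consist of the points of $A^\xi$ and the indices $(e,i)$ with $g^\xi_{e,i}\neq\emptyset$. We may assume that these sets form a $\Delta$-system with a root $U$. There are only countably many isomorphism types of conditions over $U$, so we may also assume that all our conditions have the same type. Let $R$ be the set of points in $U$. The union of the $e$-classes of the points of $R$, for $(e,i)\in U$, is countable. After discarding countably many conditions, it is disjoint from every $A^\xi\setminus R$. Then $g^\xi_{e,i}$ respects $(R,R)$ whenever $(e,i)\in U$.

Take $\xi\ne\eta$, use the isomorphism of conditions to identify $A^\eta$ with $(A^\xi)'$, and put an equivariant double on $A^\xi\cup A^\eta$. For $(e,i)\in U$ we have $g^\eta_{e,i}=(g^\xi_{e,i})'$, so $g^\xi_{e,i}\cup g^\eta_{e,i}$ is a partial automorphism. For the other indices, at least one of these two functions is empty. We have obtained a common extension.
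\end{proof}

\subsection{Relations of Arbitrary Arity}

The ESP can fail in very simple classes. For the betweenness relation of a linear order, take $x$ between $r$ and $s$, and $R=\{r,s\}$. The automorphism exchanging $r$ and $s$ rules out both possible positions of $x'$. Here it suffices to add the order to the language. We show that a suitable expansion exists in general.

\begin{thm}\label{expansion}
Let $\K$ be a transitive class with the SAP and with finitely many isomorphism types of each size. There is a transitive class $\K^+$ with the SAP and the ESP, in a larger language, such that:
\begin{enumerate}
\item the reduct of every member of $\K^+$ belongs to $\K$;
\item for $A\in\K^+$, every one-point extension in $\K$ of the reduct of $A$ is the reduct of an extension of $A$ in $\K^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be the Fra\"iss\'e limit of $\K$, let $G=\operatorname{Aut}(M)$, and fix $o\in M$. All types below are quantifier-free. For finite $F\subseteq M\setminus\{o\}$, consider the set of $h\in G$ such that $h(o)\notin F\cup\{o\}$ and $h(o)$ has the same type over $F$ as $o$. By the SAP and homogeneity these sets are nonempty, and they decrease as $F$ grows. Let $q$ be an ultrafilter on $G$ containing all of them. Taking $F=\gamma^{-1}[E]\setminus\{o\}$, we obtain:
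\begin{itemize}
\item[$(*)$] If $\gamma\in G$ and $E\subseteq M$ is finite, then for $q$-almost all $h$, the point $\gamma h(o)$ is outside $E$, and has the same type over $E\setminus\{\gamma(o)\}$ as $\gamma(o)$.
\end{itemize}

\paragraph{Germs.} Let $I=\{i_1<\dots<i_k\}$ be a finite linear order, and $\U$ an ultrafilter on $G^I$. Write $\forall^{\U}$ for ``for $\U$-almost all''. Define an ultrafilter $T\U$ on $G^I$ by
$$Z\in T\U\iff \forall^{\U}\bar\gamma\;\;\forall^{q}h_1\cdots\forall^{q}h_k\quad(\gamma_{i_1}h_1,\dots,\gamma_{i_k}h_k)\in Z.$$
For $J\subseteq I$, let $\U|J$ be the projection of $\U$ to $G^J$. Dropping unused quantifiers gives $(T\U)|J=T(\U|J)$. Call $Z\subseteq G^I$ \emph{invariant} if it is closed under $(\gamma_i)_i\mapsto(\delta\gamma_i)_i$ for all $\delta\in G$. Write $\U\approx\V$ if the two ultrafilters have the same invariant members. Both $T$ and the projections preserve $\approx$, because left and right multiplications commute.

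A \emph{germ} on $I$ is a sequence $(\U_n)_{n\ge n_0}$, with any $n_0<\omega$, such that $\U_{n+1}=T\U_n$. We identify two germs if $\U_n\approx\V_n$ for all large $n$. Germs can be restricted to subsets, and transported along order isomorphisms. Since $G$ acts transitively on itself, there is only one germ on a singleton.

For $A\in\K$ with the universe $I$, let $Z_A$ be the invariant set of those $\bar\gamma$ for which $i\mapsto\gamma_i(o)$ embeds $A$ into $M$. By $(*)$, every $T\U$ concentrates on tuples for which this map is 1-1. There are finitely many $A$, so $T\U$ contains exactly one $Z_A$. Applying $(*)$ to one coordinate at a time, we also see that $Z_A\in\U$ implies $Z_A\in T\U$. Thus each germ determines a unique $A$ such that $Z_A\in\U_n$ for all large $n$. We call it the \emph{reduct} of the germ. Taking reducts commutes with restrictions.

\paragraph{Extension.} Let $A$ be the reduct of $(\U_n)$, and let $B=A\cup\{b\}\in\K$. Fix $n$ with $Z_A\in\U_n$, and place $b$ last in the order. For each $\bar\gamma\in Z_A$ choose $\gamma_b$ with $(\bar\gamma,\gamma_b)\in Z_B$. This is possible because $M$ has the extension property and $G$ is transitive on $M$. The image of $\U_n$ under this map, placed at the index $n$, starts a germ that extends the given one and has the reduct $B$.

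\paragraph{Amalgamation.} Let $(\U_n)$ and $(\V_n)$ be germs on $I_1$ and $I_2$, such that the orders and the germs agree on $J=I_1\cap I_2$. Order $I=I_1\cup I_2$ so as to extend both orders, and fix $n$ with $\U_n|J\approx\V_n|J$. If $Z_1\in\U_n$ and $Z_2\in\V_n$ are invariant, then their projections to $G^J$ are invariant. Hence both projections belong to $\U_n|J$, and so they intersect. It follows that the sets
$$\{\bar\gamma\in G^I\mid\bar\gamma|I_1\in Z_1,\ \bar\gamma|I_2\in Z_2\}$$
generate a proper filter. Any ultrafilter extending it, placed at the index $n$, starts a germ on $I$ that extends both given germs.

\paragraph{Equivariant doubles.} Let $(\U_n)$ be a germ on $I$, and let $R\subseteq I$. A partial automorphism of the germ is an increasing partial function $g$ that transports its restriction to $\dom g$ to its restriction to $\rg g$. There are finitely many of them. So we can fix $n$ such that each of them transports $\U_n|\dom g$ to an ultrafilter $\approx\U_n|\rg g$.

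Order $I\cup I'$ by placing $a'$ immediately after $a$, for $a\notin R$. Let $\mathcal W$ be the image of $\U_n$ under the map that repeats coordinates, $\gamma_{a'}=\gamma_a$. Its projections to $I$ and $I'$ are copies of $\U_n$, so the germ that it starts at the index $n$ is a double. Let $g$ be a partial automorphism respecting $(R,R)$. Then $g\cup g'$ is increasing. The projections of $\mathcal W$ to the domain and the range of $g\cup g'$ arise from $\U_n|\dom g$ and $\U_n|\rg g$ by repeating corresponding coordinates. Repeating coordinates commutes with left multiplication, so it preserves $\approx$. Hence $g\cup g'$ is a partial automorphism of the double.

\paragraph{The class.} Choose a countable set of order isomorphism types of germs that contains the one-point germ, is closed under restrictions, and contains a solution of every instance of the three problems above that is posed by its members. Represent a germ of one of these types by its reduct, expanded by the order and by a symbol for each chosen type of positive size. Such a symbol holds of an increasing tuple when the restriction of the germ to that tuple has the given type. Partial isomorphisms of these structures are exactly the partial isomorphisms of germs, so the structures form the required class $\K^+$.
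\end{proof}

By (1) and (2), the reduct of an evenly saturated model of $\K^+$ is an evenly saturated model of $\K$. The reduct also inherits the $\lambda$-covering property.

\section{Arbitrary Strong Amalgamation Classes}

As Theorem \ref{counter} will show, the method of the previous section cannot work for all classes. The SAP alone allows us to double only those partial isomorphisms whose domains are disjoint outside the root. We will arrange for this to be enough, by passing through a sequence of auxiliary models.

\subsection{Lifting Doubles}

\begin{lem}\label{lift}
Let $\K$ have the SAP, and let $R_n\subseteq A_n\in\K$ for $n\le m$. For $n<m$, let $\mathcal G_n$ be a set of partial isomorphisms from $A_n$ to $A_{n+1}$ that respect $(R_n,R_{n+1})$. Assume that the domains of distinct members of $\mathcal G_n$ are disjoint outside $R_n$. Then there are doubles of $A_n$ over $R_n$, for $n\le m$, such that $g\cup g'$ is a partial isomorphism between the corresponding doubles for every $g\in\bigcup_{n<m}\mathcal G_n$.
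\end{lem}

\begin{proof}
We use induction on $m$. For $m=0$ this is the SAP. For $m>0$, write $\mathcal G_0=\{g_1,\dots,g_k\}$ and $P_i=\dom g_i\setminus R_0$. By amalgamating $k$ copies of $A_0$ with $A_1$, we find $B\supseteq A_1$ in $\K$ and embeddings $e_i:A_0\to B$ such that
$$e_i\supseteq g_i,\qquad e_i[A_0\setminus\dom g_i]\cap A_1=\emptyset.$$
Put $S=R_1\cup(B\setminus A_1)$, and apply the induction hypothesis to $(B,S),(A_2,R_2),\dots,(A_m,R_m)$. This gives the doubles for $n\ge2$, and a double of $B$ over $S$. We restrict the latter to obtain the double of $A_1$ over $R_1$. It remains to find the double of $A_0$.

Notice that $e_i(a)\notin S$ exactly when $a\in P_i$. Pulling back the double of $B$ along $e_i\cup e_i'$, we obtain a double $N_i$ of $A_0$ over $A_0\setminus P_i$. Its universe is $A_0\cup P_i'$, and $g_i\cup g_i'$ is a partial isomorphism from $N_i$ to the double of $A_1$. Let $P_0=A_0\setminus(R_0\cup P_1\cup\dots\cup P_k)$, and let $N_0$ be any double of $A_0$ over $A_0\setminus P_0$.

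For $i\le k+1$, let $t_i:A_0\to A_0\cup A_0'$ send $a$ to $a'$ if $a\in\bigcup_{j<i}P_j$, and fix all other points. We construct a chain $A_0=Z_0\subseteq\dots\subseteq Z_{k+1}$ in $\K$, such that $Z_i$ has the universe $A_0\cup t_i[A_0]$, and $t_i$ embeds $A_0$ into $Z_i$. Given $Z_i$, transport $N_i$ to the set $t_i[A_0]\cup P_i'$, using $t_i$ on $A_0$ and the identity on $P_i'$. Let $Z_{i+1}$ be an amalgam of this structure with $Z_i$ over $t_i[A_0]$. The map $t_{i+1}$ is the second embedding of $A_0$ into $N_i$ followed by the transport, so it is an embedding.

The structure $Z_{k+1}$ is a double of $A_0$ over $R_0$. Since the sets $P_j$ are disjoint, the $i$-th transport is the identity on $R_0\cup P_i\cup P_i'$. For $i\geq 1$ this set contains $\dom(g_i\cup g_i')$. Hence $g_i\cup g_i'$ is a partial isomorphism from $Z_{k+1}$ to the double of $A_1$.
\end{proof}

\subsection{Merging Systems}

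Two sets are \emph{almost disjoint} if their intersection is countable. Members of almost disjoint families are always assumed to be uncountable.

\begin{defin}
A \emph{merging system} on $\kappa$ consists of pairwise disjoint sets $X_0=\kappa,X_1,X_2,\dots$, and families $\Pi_n$ of nonempty partial 1-1 functions from $X_n$ to $X_{n+1}$, such that:
\begin{enumerate}
\item[M1] distinct members of $\Pi_n$ have almost disjoint domains;
\item[M2] every uncountable 1-1 function $f\subseteq\kappa\times\kappa$ has uncountable intersection with some function
$$(\rho_m\circ\dots\circ\rho_0)^{-1}\circ(\pi_m\circ\dots\circ\pi_0),\qquad\text{where }m<\omega\text{ and }\pi_n,\rho_n\in\Pi_n\text{ for }n\le m.$$
\end{enumerate}
Its \emph{size} is the cardinality of $\bigcup_n(X_n\cup\Pi_n)$.
\end{defin}

By Lemma \ref{ccc}, a merging system remains one in every c.c.c. extension. To construct one, we need the following result (see also the introduction of \cite{shelah}).

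\begin{thm*}[Balcar--Simon, \cite{bs}]
Forcing with the uncountable subsets of $\omega_1$, ordered by inclusion, adds a function from $\omega$ onto the ground model $\omega_2$.
\end{thm*}

\begin{lem}\label{merging}
If $2^{\omega_1}=\omega_2$, then every uncountable cardinal $\kappa$ carries a merging system of size at most $\kappa^{\omega_1}$.
\end{lem}

\begin{proof}
First let $\kappa=\omega_1$. We take each $X_n$ to be a copy of $\omega_1$, and suppress the distinction between the copies. Fix a name $\dot s$ for the surjection in the theorem above.

Along with the $\Pi_n$, we construct almost disjoint families $\mathcal C_n$ of subsets of $\omega_1$. Each $C\in\mathcal C_n$ carries finitely many 1-1 functions $u:C\to\omega_1$, called its \emph{pullbacks}. We maintain two conditions.
\begin{enumerate}
\item[(i)] Each pullback at the level $n$ is contained in $(\pi_{n-1}\circ\dots\circ\pi_0)^{-1}$, for some $\pi_j\in\Pi_j$.
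\item[(ii)] Each uncountable subset of $\omega_1$ has uncountable intersection with the range of some pullback at the level $n$.
\end{enumerate}
Start with $\mathcal C_0=\{\omega_1\}$, with the identity as the only pullback. To \emph{refine} a family means to replace each member by a maximal almost disjoint family of its subsets, and to restrict the pullbacks. This preserves (i), (ii), and almost disjointness.

Suppose that $\mathcal C_n$ is given. Each member has finitely many pullbacks, so we can refine $\mathcal C_n$ to a family $\mathcal D_n$ in which the range of every pullback decides $\dot s\restriction n$. Let $f\subseteq\omega_1\times\omega_1$ be an uncountable 1-1 function. A \emph{position} of $f$ is a quadruple $(C,u,D,v)$, where $C,D\in\mathcal D_n$ have pullbacks $u,v$ respectively, and $v^{-1}\circ f\circ u$ is uncountable. By two applications of (ii), every such $f$ has a position. Say that $f$ is \emph{ready at $n$} if for every $\mathcal F\subseteq\mathcal D_n$ of size at most $\omega_1$, it has a position with $C,D\notin\mathcal F$.

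There are only $\omega_2$ functions. So we can recursively choose a position $(C_f,u_f,D_f,v_f)$ for each $f$ that is ready at $n$, with the sets $\{C_f,D_f\}$ pairwise disjoint. Choose an uncountable
$$\varphi_f\subseteq v_f^{-1}\circ f\circ u_f$$
that either is an identity map, or has its domain disjoint from its range. Refine $\mathcal D_n$ to a family $\mathcal D^*_n$ that includes $\dom\varphi_f$, as a part of $C_f$, and $\rg\varphi_f$, as a part of $D_f$, for all these $f$. For $C\in\mathcal D_n^*$, put $\pi_C=\varphi_f$ if $C=\dom\varphi_f$, and $\pi_C=\operatorname{id}_C$ otherwise. Define
$$\Pi_n=\{\pi_C\mid C\in\mathcal D_n^*\},\qquad\mathcal C_{n+1}=\{\rg\pi_C\mid C\in\mathcal D_n^*\}\subseteq\mathcal D_n^*.$$
The pullbacks of $D\in\mathcal C_{n+1}$ are the functions $u\circ\pi_C^{-1}$, where $\rg\pi_C=D$ and $u$ is a pullback of $C$. At most two sets $C$ contribute to a given $D$, so there are finitely many pullbacks. Conditions (i), (ii), and M1 are clear.

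If $f$ is ready at $n$, then both $\varphi_f$ and the identity on $\rg\varphi_f$ belong to $\Pi_n$. The function $v_f\circ\varphi_f\circ u_f^{-1}$ is an uncountable part of $f$, so (i) gives M2 for $f$.

It remains to show that every $f$ is ready at some $n$. For each $\alpha<\omega_2$, we shrink $f$ twice to find an uncountable $f_\alpha\subseteq f$ and $n_\alpha<\omega$, such that both $\dom f_\alpha$ and $\rg f_\alpha$ force $\alpha\in\dot s[n_\alpha]$. Fix $n$ such that $n_\alpha=n$ for $\omega_2$ many $\alpha$. For each of these $\alpha$, take a position $(C_\alpha,u_\alpha,D_\alpha,v_\alpha)$ of $f_\alpha$ at the level $n$. It is also a position of $f$. The set $\rg u_\alpha$ decides $\dot s\restriction n$ and is compatible with $\dom f_\alpha$, so $\alpha$ is one of the at most $n$ values that it decides. The same holds for $\rg v_\alpha$. Therefore each member of $\mathcal D_n$ occurs as $C_\alpha$ or $D_\alpha$ for only finitely many $\alpha$. Hence $f$ is ready at $n$.

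For a general $\kappa$, take a maximal almost disjoint family of subsets of $\kappa$ of size $\omega_1$. Let $\Pi_0$ consist of one bijection from each of its members onto a copy $X_1$ of $\omega_1$, and continue with the system just constructed. For an uncountable 1-1 function $f\subseteq\kappa\times\kappa$, maximality gives $\pi,\rho\in\Pi_0$ such that $\rho\circ f\circ\pi^{-1}$ is uncountable. We apply M2 to this function.
\end{proof}

\subsection{The Forcing}

\begin{thm}\label{general}
Let $\K$ be a transitive class with the SAP, and let $(X_n,\Pi_n)_{n<\omega}$ be a merging system on an uncountable cardinal $\kappa$. There is a c.c.c. forcing, of the same size as the system, that adds an evenly saturated model of $\K$ on $\kappa$. This model has the AS in the extension and in all further c.c.c. extensions.
\end{thm}

\begin{proof}
A condition consists of structures $A_n\in\K$ on finite subsets of $X_n$, all but finitely many of them empty, and a finite function $c$ with values in $\omega$. We require that:
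\begin{itemize}
\item the domain of $c$ consists of pairs $(\pi,x)$ such that, for some $n$, we have $\pi\in\Pi_n$, $x\in A_n\cap\dom\pi$, and $\pi(x)\in A_{n+1}$;
\item for $\pi\in\Pi_n$ and $i<\omega$, the function $g_{\pi,i}=\pi\restriction\{x\mid c(\pi,x)=i\}$ is a partial isomorphism from $A_n$ to $A_{n+1}$.
\end{itemize}
Conditions are ordered by extension. As in Theorem \ref{cover}, we obtain a model of $\K$ on each $X_n$, and the model on $X_0$ is evenly saturated. Any pair $(\pi,x)$ with $x\in\dom\pi$ can be added to $\dom c$ with an unused value, since $\K$ is transitive. Hence every $\pi$ becomes a countable union of partial isomorphisms, and so does every function displayed in M2. Since M2 persists in c.c.c. extensions, the assertion about the AS will follow once we check the c.c.c.

Consider conditions $((A_n^\xi)_n,c^\xi)$, $\xi<\omega_1$. Let $U^\xi$ consist of the points of the structures $A^\xi_n$ and the functions $\pi$ occurring in $\dom c^\xi$. We may assume that these sets form a $\Delta$-system with a root $U$. We may also assume that any two of them are related by a bijection that fixes $U$ pointwise, and preserves the levels, the structures, and the relations ``$c(\pi,x)=i$ and $\pi(x)=y$''. Indeed, there are only countably many types of these finite objects over $U$. Put $R_n=U\cap X_n$.

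Let $Z$ consist of all points in $\dom\pi\cap\dom\rho$ for distinct functions $\pi,\rho\in U$, and all points $\pi(x)$ and $\pi^{-1}(x)$ for $\pi,x\in U$. By M1, the set $Z$ is countable. After discarding countably many conditions, it is disjoint from every $U^\xi\setminus U$.

Take $\xi\ne\eta$, and identify $A_n^\eta$ with $(A_n^\xi)'$ by the bijection above. By the choice of $Z$, the sets
$$\mathcal G_n=\{g^\xi_{\pi,i}\mid\pi\in U\cap\Pi_n,\ i<\omega\}$$
satisfy the hypotheses of Lemma \ref{lift}. Put the resulting doubles on the sets $A_n^\xi\cup A_n^\eta$, and let $c=c^\xi\cup c^\eta$. This is a function, because $c^\xi$ and $c^\eta$ agree on pairs from $U$. For $\pi\in U$, the new $g_{\pi,i}$ is $g^\xi_{\pi,i}\cup(g^\xi_{\pi,i})'$, which is a partial isomorphism. For $\pi\notin U$, it comes from just one of the two conditions. Thus we have a common extension.
\end{proof}

\section{The Final Model}

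\begin{proof}[Proof of the Main Theorem]
In the ground model $V$ we have $\lambda^{<\lambda}=\lambda$. By Lemma \ref{merging}, fix a merging system on $\lambda$ of size $\lambda$. For each uncountable cardinal $\kappa\le\lambda$, fix a family $\mathcal E_\kappa$ of at most $\lambda$ equivalence relations on $\kappa$ with countably infinite classes, with the following property: if $\theta\le\kappa$ and $\theta<\lambda$, then every equivalence relation on $\theta$ with countable classes is contained in a member of $\mathcal E_\kappa$. This is possible since there are at most $\lambda$ relations to consider.

We perform a finite support iteration of length $\lambda$ of c.c.c. forcings of size at most $\lambda$. On a cofinal set of stages we follow the usual bookkeeping for $\ma+2^\omega=\lambda$. The remaining stages, also $\lambda$ many, are used for classes. Up to renaming its symbols, a class is coded by a real, so every class of the final model appears at an intermediate stage. The properties of classes that we use are absolute. For each transitive class $\K$ with the SAP, we do the following at some later stages.
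\begin{itemize}
\item We force with Theorem \ref{general}, using the fixed merging system, which is still a merging system at that stage.
\item If $\K$ has the ESP, we force with Theorem \ref{cover} for $\K$ and $\mathcal E_\kappa$, for every $\kappa$.
\item If $\K$ has finitely many isomorphism types of each size, we force with Theorem \ref{cover} for the class $\K^+$ of Theorem \ref{expansion} and $\mathcal E_\kappa$, for every $\kappa$.
\end{itemize}

Let $W$ be the final model, or any c.c.c. extension of it. Then $W$ is a c.c.c. extension of $V$ and of each intermediate model. The models added in the first item have the AS in $W$. Their restrictions to uncountable cardinals $\kappa\le\lambda$ are HSS and inherit the AS. With Proposition \ref{necessary}, this proves (B).

Let $X$ be a model on $\kappa$ added in the second or third item, and let $f\subseteq X\times X$ be a 1-1 function in $W$ of size less than $\lambda$. Since $\lambda$ is regular, $f\subseteq\theta\times\theta$ for some $\theta\le\kappa$ with $\theta<\lambda$. By Lemma \ref{ccc}, $f$ is contained in some $e\in\mathcal E_\kappa$. Hence $f\subseteq\bigcup_{i<\omega}h_{e,i}$. If $f$ is a finite partial automorphism, then it is contained in a single $h_{e,i}$. Thus $X$ is homogeneous and has the $\lambda$-covering property. Now (A) follows from Proposition \ref{metric}, and (C) follows by taking reducts.
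\end{proof}

The indestructibility shows that Kostana's negative result under $\ch$ does not extend to the weak continuum hypothesis.

\begin{cor}
It is consistent with $2^\omega<2^{\omega_1}$ that there is an uncountable separable rational metric space in which every partial 1-1 function is covered by countably many isometries of the space onto itself.
\end{cor}

\begin{proof}
Take $\kappa=\omega_1$ and $\lambda=\omega_2$ in (A), and then add $\aleph_{\omega_1}$ Cohen reals. In the extension $2^\omega=\aleph_{\omega_1}$, while $2^{\omega_1}>\aleph_{\omega_1}$ by K\"onig's Theorem.
\end{proof}

\section{Limitations}

\subsection{Metric Spaces}

The bound in (A) is optimal, by the diagonal argument of Sierpi\'nski and Zygmund \cite{sz}.

\begin{prop}\label{sz}
If $X$ is a separable metric space of size $2^\omega$, then some 1-1 function $f:X\to X$ is not covered by countably many partial isometries.
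\end{prop}

\begin{proof}
The closure in $X\times X$ of a partial isometry is a partial isometry. So we can list all countable families of closed partial isometries as $\{\mathcal F_\alpha\mid\alpha<2^\omega\}$. Enumerate $X$ bijectively as $\{x_\alpha\mid\alpha<2^\omega\}$. Choose $f(x_\alpha)$ different from all earlier values, and from $g(x_\alpha)$ for all $g\in\mathcal F_\alpha$ defined at $x_\alpha$.
\end{proof}

Todor\v cevi\'c's axiom $\oca$ states that every open graph on a separable metric space either has an uncountable clique, or is a union of countably many independent sets. It is consistent with $\ma+2^\omega=\omega_2$ \cite{todorcevic}. Hence the next result shows that the conclusion of Kostana's theorem is independent of that theory.

\begin{thm}
Assume $\oca$. In every uncountable separable metric space $(X,d)$ there is an uncountable 1-1 function $f\subseteq X\times X$ such that $d(f(x),f(y))\ne d(x,y)$ for all distinct $x,y\in\dom f$.
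\end{thm}

\begin{proof}
Join $(x_0,y_0),(x_1,y_1)\in X\times X$ if $x_0\ne x_1$, $y_0\ne y_1$, and $d(x_0,x_1)\ne d(y_0,y_1)$. This graph is open, and an uncountable clique is a function as required. Suppose instead that $X\times X$ is a countable union of independent sets. One of them, say $H$, has uncountably many uncountable vertical sections. Choose $(x_\xi,y_\xi),(x_\xi,z_\xi)\in H$, for $\xi<\omega_1$, so that the $x_\xi$ are distinct, and the points $y_\xi,z_\xi$ are all distinct. We may assume that $d(y_\xi,z_\xi)>\varepsilon$ for a fixed $\varepsilon>0$. By separability, $d(x_\xi,x_\eta)<\varepsilon/2$ for some $\xi\ne\eta$. Since $H$ is independent,
$$d(y_\xi,y_\eta)=d(z_\xi,y_\eta)=d(x_\xi,x_\eta)<\varepsilon/2,$$
which contradicts the triangle inequality.
\end{proof}

\subsection{A Class Without the Covering Property}

Let $\K_{\max}$ be the class of finite sets $A$ with a coloring $c:[A]^2\to\omega$, such that in every subset with at least two elements, the largest color occurs on exactly one pair. We use one binary symbol for each color. This class is transitive. It has the SAP, since in an amalgam we can give the new pairs distinct colors larger than all the old ones. Thus (B) applies to it. However, the conclusion of (C) fails.

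\begin{thm}\label{counter}
No uncountable model of $\K_{\max}$ has the $\omega_2$-covering property.
\end{thm}

\begin{proof}
Suppose that $X$ is such a model. In particular, it has the AS.

We claim that an automorphism $h$ with uncountably many fixed points moves only countably many points. Otherwise, take distinct fixed points $a_\xi$ and distinct moved points $b_\xi$, for $\xi<\omega_1$. We may assume that $c(b_\xi,h(b_\xi))=k$ for all $\xi$. For all $\xi,\eta$ we have $c(a_\xi,b_\eta)=c(a_\xi,h(b_\eta))$. A repeated color cannot be the largest in the triangle $\{a_\xi,b_\eta,h(b_\eta)\}$, so $c(a_\xi,b_\eta)<k$. By the AS, we may also assume that $c(a_\xi,a_\eta)=c(b_\xi,b_\eta)$ for all $\xi\ne\eta$. This color is not the largest in $\{a_\xi,a_\eta,b_\xi,b_\eta\}$, and the other four pairs have colors below $k$. Hence $c(a_\xi,a_\eta)<k$. Ramsey's Theorem now gives a monochromatic triangle, which is impossible. This proves the claim.

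Call two automorphisms \emph{equivalent} if they agree outside a countable set. By the claim, any two automorphisms that agree on an uncountable set are equivalent. There are uncountably many equivalence classes. Otherwise we could choose a 1-1 function of size $\omega_1$ disjoint from a representative of each class, and every automorphism would cover only a countable part of it.

Take pairwise inequivalent automorphisms $h_\alpha$, $\alpha<\omega_1$. By a recursion of length $\omega_1$, choose pairwise disjoint sets $Y_\alpha\subseteq X$ of size $\omega_1$ whose images $h_\alpha[Y_\alpha]$ are also pairwise disjoint. The 1-1 function $\bigcup_\alpha h_\alpha\restriction Y_\alpha$ is covered by automorphisms $g_n$, $n<\omega$. Each $h_\alpha$ agrees with some $g_n$ on an uncountable set, and so is equivalent to it. Therefore two of the $h_\alpha$ are equivalent, a contradiction.
\end{proof}

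\section{Conclusions}

Part (B) settles which classes can have HSS models with the AS. For finite languages, (C) shows that the same classes can have HSS models with the covering property. For infinite languages the two problems have different answers, and we have not characterized the classes that admit covering. We also do not know whether every transitive class with the SAP consistently has an uncountable HSS model in which each 1-1 function is a countable union of \emph{partial} isomorphisms.

For $\kappa=\omega_1$ over a model of $\gch$, our forcings have size $\omega_2$, and we use only $\omega_2$ dense sets. Consequently, in every c.c.c. extension of a model of $\gch$, the axiom $\ma_{\omega_2}$ already yields the structures of size $\omega_1$ in (A)--(C). We leave open whether $\ma_{\omega_2}$ yields them outright.

\end{document}
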